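# Smooth hypersurface sections containing a subscheme: a proof by linear independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunther and Wutz computed the probability that a hypersurface of large degree over a finite field, containing a given subscheme, cuts a smooth variety smoothly. We give a short proof of their theorem in full generality. The known proofs exclude singular points of large degree by an induction on dimension using Bézout's theorem. We replace that induction by the linear independence of one explicit family of polynomials.

## 1. Introduction

Let $q$ be a power of a prime $p$. Let $X\subseteq\mathbb P^n_{\mathbb F_q}$ be a smooth locally closed subscheme of pure dimension $m$, and let $Z\subseteq\mathbb P^n_{\mathbb F_q}$ be any closed subscheme. Put $V=X\cap Z$, scheme-theoretically. Let $V_e$ be the locally closed subset on which $V$ has embedding dimension $e$. We set $\dim\emptyset=-\infty$.

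The letters $P,Q$ denote closed points, with residue fields $\kappa(P),\kappa(Q)$. Write $\zeta_Y(s)=\prod_{P\in Y}(1-q^{-s\deg P})^{-1}$.

Let $I=\bigoplus I_d$ be the saturated homogeneous ideal of $Z$. Probabilities refer to a uniformly random $f\in I_d$, and $H_f$ is the zero scheme of $f$.

**Theorem** (Gunther [Gu, Theorem 1.1]; Wutz [Wu, Theorem 1.2]). *If $\dim V_e+e<m$ for every $e$, then*
$$
\lim_{d\to\infty}\Pr\bigl(X\cap H_f\text{ is smooth of dimension }m-1\bigr)
=\frac1{\zeta_{X-V}(m+1)\prod_e\zeta_{V_e}(m-e)}>0 .
$$
*Otherwise the limit is $0$.*

Counting hypersurfaces instead of forms means discarding $f=0$ and dividing by scalars, which does not change the limit.

### Previous proofs

Poonen proved the case $Z=\emptyset$ [P1] and then the case of smooth $V$ [P2]. Gunther and Wutz independently proved the general case. It is the finite field analogue of a theorem of Kleiman and Altman [KA].

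These proofs use Poonen's closed point sieve, whose hard step is to exclude singular points of large degree. One imposes the equations of the singular locus one at a time. At each stage, Bézout's theorem bounds the number of components, and one shows that the next equation probably lowers the dimension. A further argument treats the finite set that remains. Gunther and Wutz need this procedure both off $V$, where they quote [P2, Lemma 4.2], and on $V$, where they adapt [P1, Lemma 2.6].

The same induction appears in the recent sieves of Bertucci [Be] and Ono–Swaminathan [OS]. The extensions in [GK] and [AB] build on the existing sieve results. I know of no earlier proof that avoids the induction.

### What is new

The theorem is known; the contribution is the proof. It is simpler in three ways.

1. **The hard step is a single count** (Lemma 1). There is no Bézout theorem, no induction, no tracking of components, and no separate zero-dimensional step.
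2. **One sieve treats the points on and off $V$.** The distinction enters only in computing a rank.
3. **No separate interpolation lemma is needed.** Earlier proofs use [P2, Lemma 2.1] at points of low and medium degree. Here one identity, (1) below, serves at all points.

To see the idea, take $X=\mathbb A^2$ and $Z=\emptyset$. Fix $f$ and a set $E$ of $p$-th powers. For $(a_1,a_2,a_3)\in E^3$, the curve $f=a_1x+a_2y+a_3$ is singular exactly where
$$
f_x=a_1,\qquad f_y=a_2,\qquad f-xf_x-yf_y=a_3 .
$$
Consider the triples with a solution at which the elements of $E$ take distinct values. Each gives a Lagrange interpolation polynomial of degree $O(d|E|)$ in $x,y$, and these polynomials are linearly independent. So there are only $O(d^2|E|^2)$ such triples, out of $|E|^3$.

The outline of the sieve, the perturbation by $p$-th powers, and the use of polynomials in one coordinate come from Poonen [P1, P2]. Jet bundles are used in this setting in [Be]. The proof of Lemma 1 is the argument by which Rónyai, Babai and Ganapathy count zero-patterns [RBG]; see [BP] for zero-patterns on varieties. The new observation is that this argument settles the hard step of the sieve.

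### Standard facts used

Besides basic properties of differentials and smoothness, we use two facts.

**(H) Hilbert function growth.** Let $R$ be an algebra of dimension at most $N$ over a field, with a fixed finite set of generators. The monomials of degree at most $t$ span a space of dimension $O(t^N)$ for $t\ge1$. (Apply [Ha, I.7.5] to the projective closure.)

**(LW) Point counts** [LW]. If $Y$ is of finite type over $\mathbb F_q$ and has dimension $N\geq0$, then $\#Y(\mathbb F_{q^\nu})=O(q^{\nu N})$. Moreover, $\#Y(\mathbb F_{q^\nu})\ge\frac12q^{\nu N}$ for all large multiples $\nu$ of some fixed positive integer.

We use (LW) only to decide whether the Euler product converges.

## 2. The counting lemma

Let $B$ be an $\mathbb F_q$-algebra with a fixed finite set of generators, and let $B_{\le t}$ be the span of the monomials of degree at most $t$. Let $W$ be a set of closed points of $\operatorname{Spec}B$ whose closure has dimension at most $N$, where $N\ge0$.

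**Lemma 1.** *Let $r,D\ge1$, let $F_1,\dots,F_r\in B_{\le D}$, and let $E\subseteq B_{\le D}$ be nonempty. Call $a\in E^r$ attained if there is a point $P\in W$ at which the elements of $E$ take distinct values and*
$$
F_i(P)=a_i(P)\qquad(1\le i\le r).
$$
*Then at most $C\,(rD|E|)^N$ tuples are attained. The constant $C$ depends only on $B$, its generators, and $W$.*

*Proof.* For each attained $a$, choose such a point $P_a$ and put
$$
\Phi_a=\prod_{i=1}^r\ \prod_{b\in E\setminus\{a_i\}}(F_i-b)\ \in\ B_{\le rD|E|}.
$$
Then $\Phi_a(P_a)\neq0$, because the elements of $E$ take distinct values at $P_a$. If $a'\neq a$ is attained, then $a'_i\ne a_i$ for some $i$. The factor $F_i-a'_i$ then gives $\Phi_a(P_{a'})=0$.

Hence the $\Phi_a$ are linearly independent over $\mathbb F_q$ in the coordinate ring of the closure of $W$. Apply (H). ∎

## 3. Equations for the singular points

Let $\operatorname{Sing}f$ be the set of $P\in X$ at which the local equation of $f$ lies in $\mathfrak m_P^2\subset\mathcal O_{X,P}$. Since $X$ is smooth and $\mathbb F_q$ is perfect, $X\cap H_f$ is smooth of dimension $m-1$ if and only if $\operatorname{Sing}f=\emptyset$.

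Call $X-V,V_0,\dots,V_m$ the *strata*, and give them the *ranks*
$$
r(X-V)=m+1,\qquad r(V_e)=m-e .
$$
The hypothesis of the theorem says exactly that
$$
\dim Y<r(Y)\quad\text{for every stratum }Y. \tag{$*$}
$$
For $P\in Y$, put $r(P)=r(Y)$ and $w(P)=q^{-r(P)\deg P}$. On the chart $x_0\ne0$ we regard forms as polynomials in $x_1,\dots,x_n$ by setting $x_0=1$.

The next lemma does not assume $(*)$.

**Lemma 2.** *The closed points of a stratum $Y$ of rank $r$ can be partitioned into finitely many pieces $W$ as follows. After renumbering the coordinates, $W$ lies in an affine open set $\operatorname{Spec}B\subseteq X\cap\{x_0\neq0\}$. There are forms $u_1,\dots,u_r\in I$ and $\mathbb F_q$-linear maps $L_1,\dots,L_r\colon B\to B$, independent of $d$, such that:*

**(a)** *for $f\in I_d$ and $P\in W$, we have $P\in\operatorname{Sing}f$ if and only if $(L_if)(P)=0$ for all $i$;*

**(b)** *$L_i(g_1^pu_1+\dots+g_r^pu_r)=g_i^p$ for all $g_1,\dots,g_r\in B$;*

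**(c)** *$L_i(I_d)\subseteq B_{\le d+1}$ for all $d$, for a suitable finite set of generators of $B$ containing $x_1,\dots,x_n$.*

*Proof.* Work on $X\cap\{x_0\ne0\}$. The jet $jf=(f,\mathrm df)$ is a section of the vector bundle $\mathcal O_X\oplus\Omega_X$, of rank $m+1$. Since $\kappa(P)/\mathbb F_q$ is separable, the fibre of $\Omega_X$ at $P$ is $\mathfrak m_P/\mathfrak m_P^2$. Thus $P\in\operatorname{Sing}f$ if and only if $jf(P)=0$.

Let $J(P)$ be the $\kappa(P)$-span of the jets at $P$ of the forms in $I$. It has dimension $r(P)$:

- If $P\notin V$, take a form $u\in I$ with $u(P)\ne0$. Then $ju$ and the jets $j(x_lu)=x_l\,ju+(0,u\,\mathrm dx_l)$ span the whole fibre.
- If $P\in V_e$, then $J(P)$ is the kernel of the surjection from $\mathfrak m_P/\mathfrak m_P^2$ onto the cotangent space of $V$ at $P$. This kernel has dimension $m-e$.

Given $Q\in Y$, renumber so that $x_0(Q)\ne0$. Choose forms $u_1,\dots,u_r\in I$ whose jets at $Q$ are a basis of $J(Q)$. On some affine neighbourhood $\operatorname{Spec}B$ of $Q$, the sections $ju_1,\dots,ju_r$ extend to a basis of $B\oplus\Omega_B$. Let $\lambda_1,\dots,\lambda_r$ be the first $r$ coordinate functionals of this basis, and set $L_i=\lambda_i\circ j$.

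At any $P\in Y\cap\operatorname{Spec}B$, the $r$ vectors $ju_i(P)$ are independent, so they are a basis of $J(P)$. This gives (a). The identity $j(g^pu)=g^p\,ju$ gives (b). For (c), note that
$$
L_if=\lambda_i(1,0)\,f+\sum_{l=1}^n\lambda_i(0,\mathrm dx_l)\,\frac{\partial f}{\partial x_l},
$$
and include the elements $\lambda_i(1,0)$ and $\lambda_i(0,\mathrm dx_l)$ among the generators.

Since $Y$ is Noetherian, finitely many of these neighbourhoods contain all its closed points. Assign each point to one that contains it. ∎

Fix these pieces and their data. For $P\in W$, write
$$
Lf(P)=\bigl((L_1f)(P),\dots,(L_rf)(P)\bigr)\in\kappa(P)^{r}.
$$
Suppose $g_1,\dots,g_r\in\mathbb F_q[x_1,\dots,x_n]$ satisfy $p\deg g_i+\deg u_i\le d$. Then $h=\sum g_i^pu_i$ homogenizes to an element of $I_d$, and (b) gives
$$
Lh(P)=\bigl(g_1(P)^p,\dots,g_r(P)^p\bigr). \tag{1}
$$
Recall that $\kappa(P)=\mathbb F_q[x_1(P),\dots,x_n(P)]$ and that the $p$-th power map of $\kappa(P)$ is bijective.

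## 4. Proof of the theorem

For a stratum $Y$ of rank $r\ge1$, the usual expansion of the zeta function reads
$$
-\log\prod_{P\in Y}(1-w(P))=\sum_{\nu\ge1}\frac{\#Y(\mathbb F_{q^\nu})}{\nu\,q^{r\nu}} .
$$
By (LW), this is finite exactly when $\dim Y<r$. A point of rank $0$ has $1-w(P)=0$.

So if $(*)$ holds, then $\sum_Pw(P)<\infty$, and $\prod_P(1-w(P))$ is the positive number in the theorem. If $(*)$ fails, the product is $0$. In both cases we must prove
$$
\lim_{d\to\infty}\Pr(\operatorname{Sing}f=\emptyset)=\prod_{P\in X}(1-w(P)). \tag{2}
$$
Let $\Sigma$ be a finite set of closed points of $X$.

### Step 1. Independence on $\Sigma$

*For large $d$, the events $P\in\operatorname{Sing}f$, for $P\in\Sigma$, are independent and have probabilities $w(P)$.*

By (a), it suffices to show that the linear map
$$
I_d\longrightarrow\bigoplus_{P\in\Sigma}\kappa(P)^{r(P)},\qquad f\longmapsto(Lf(P))_{P\in\Sigma}
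$$
is surjective. Fix $P\in\Sigma$, and choose a form $G$ that vanishes on $\Sigma\setminus\{P\}$ but not at $P$. Given $v\in\kappa(P)^{r(P)}$, choose polynomials $g_i$ with $(Gg_i)(P)^p=v_i$.

For large $d$, homogenize $\sum g_i^pu_i$ to a form $h\in I$ of degree $d-p\deg G$, and put $f=G^ph$. Then $Lf(P)=v$ by (1). At every other $Q\in\Sigma$ we have $f\in\mathfrak m_Q^2$, so $Lf(Q)=0$. There are only finitely many pairs $(P,v)$, so the map is surjective for all large $d$.

In particular,
$$
\limsup_{d\to\infty}\Pr(\operatorname{Sing}f=\emptyset)\le\prod_{P\in\Sigma}(1-w(P))
$$
for every $\Sigma$. This proves (2) when $(*)$ fails. **From now on assume $(*)$.**

### Step 2. The remaining points

*As $d\to\infty$,*
$$
\Pr(\operatorname{Sing}f\not\subseteq\Sigma)\le\sum_{P\notin\Sigma}w(P)+o(1). \tag{3}
$$

Put $k=\lfloor\sqrt d\rfloor$. For large $d$, identity (1) applies on every piece to all $g_i$ of degree at most $nk$. Call $P\in W$ *small* if each of its coordinates $x_1(P),\dots,x_n(P)$ has degree at most $k$ over $\mathbb F_q$. Otherwise call it *large*.

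**Small points.** If $P$ is small, every element of $\kappa(P)$ is the value of a polynomial of degree less than $k$ in each variable. By (1), the map $f\mapsto Lf(P)$ is surjective, so $\Pr(P\in\operatorname{Sing}f)=w(P)$. The small points outside $\Sigma$ therefore contribute at most the sum in (3).

**Large points.** Fix a piece $W$, of rank $r$, and a coordinate $x_l$. Let $W'$ be the set of $P\in W$ for which $x_l(P)$ has degree greater than $k$. There is a fixed finite number of pairs $(W,l)$, so it suffices to show that $\operatorname{Sing}f$ meets $W'$ with probability $o(1)$. We may assume $W'\ne\emptyset$. Put
$$
E=\{\,g(x_l)^p:\ g\in\mathbb F_q[t],\ \deg g<k\,\}.
$$
These $q^k$ polynomials take distinct values at every point of $W'$.

For $f\in I_d$ and $a\in E^r$, let $f_a=f-\sum a_iu_i$, viewed in $I_d$. By (a) and (1), a point $P\in W'$ lies in $\operatorname{Sing}f_a$ exactly when
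$$
(L_if)(P)=a_i(P)\qquad(1\le i\le r).
$$
By $(*)$, the closure of $W$ has dimension at most $r-1$. By (c), Lemma 1 applies with $F_i=L_if$, $D=d+1$ and $N=r-1$. So, for each fixed $f$, the proportion of $a\in E^r$ for which $\operatorname{Sing}f_a$ meets $W'$ is at most
$$
\frac{C\,\bigl(r(d+1)q^k\bigr)^{r-1}}{q^{kr}}=O(d^mq^{-k})=o(1),
$$
uniformly in $f$. For each $a$, the translation $f\mapsto f_a$ permutes $I_d$. Averaging over $f$ therefore gives the same bound for $\Pr(\operatorname{Sing}f\cap W'\neq\emptyset)$. This proves (3).

### Step 3. Conclusion

Let $T$ be a finite set of closed points of $X$, and take $\Sigma\supseteq T$. The events $\operatorname{Sing}f=T$ and $\Sigma\cap\operatorname{Sing}f=T$ can differ only when $\operatorname{Sing}f\not\subseteq\Sigma$. By Steps 1 and 2,
$$
\Bigl|\Pr(\operatorname{Sing}f=T)-\prod_{P\in T}w(P)\prod_{P\in\Sigma\setminus T}(1-w(P))\Bigr|
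\le\sum_{P\notin\Sigma}w(P)+o(1).
$$
Let $d\to\infty$, and then let $\Sigma$ exhaust the closed points. Since $\sum_P w(P)<\infty$,
$$
\lim_{d\to\infty}\Pr(\operatorname{Sing}f=T)=\prod_{P\in T}w(P)\prod_{P\notin T}(1-w(P)). \tag{4}
$$
The case $T=\emptyset$ is (2). The theorem is proved. ∎

## 5. A prescribed number of singular points

Formula (4) also gives the second theorem of [Gu], which was conjectured by Vakil and Wood [VW]. Define $\zeta_X^{[\ell]}(s)=\sum_\alpha q^{-s\deg\alpha}$, where $\alpha$ runs over the effective zero-cycles on $X$ whose support has exactly $\ell$ geometric points.

**Corollary** (Gunther). *If $Z=\emptyset$, the probability that $X\cap H_f$ has exactly $\ell$ singular geometric points tends to $\zeta_X^{[\ell]}(m+1)/\zeta_X(m+1)$.*

*Proof.* Here $w(P)=q^{-(m+1)\deg P}$, and the right side of (4) equals
$$
\frac1{\zeta_X(m+1)}\prod_{P\in T}\frac{w(P)}{1-w(P)} .
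$$
The last product is the contribution to $\zeta_X^{[\ell]}(m+1)$ of the cycles with support $T$. Sum over the finitely many $T$ with $\sum_{P\in T}\deg P=\ell$. ∎

## References

- **[AB]** R. Ajit and M. Bertucci, *Bertini theorems for Hilbert–Samuel multiplicity over finite fields*, arXiv:2606.09693.
- **[BP]** S. Basu and L. Parida, *Bounds on the realizations of zero-nonzero patterns and sign conditions of polynomials restricted to varieties and applications*, arXiv:2411.11729.
- **[Be]** M. Bertucci, *Taylor conditions over finite fields*, arXiv:2412.08744.
- **[GK]** M. Ghosh and A. Krishna, *Bertini theorems revisited*, arXiv:1912.09076.
- **[Gu]** J. Gunther, *Random hypersurfaces and embedding curves in surfaces over finite fields*, J. Pure Appl. Algebra 221 (2017), 89–97.
- **[Ha]** R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- **[KA]** S. Kleiman and A. Altman, *Bertini theorems for hypersurface sections containing a subscheme*, Comm. Algebra 7 (1979), 775–790.
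- **[LW]** S. Lang and A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.
- **[OS]** K. Ono and A. Swaminathan, *On a conjecture of Browning and Sawin on random hypersurfaces with sign coefficients*, arXiv:2609.18879.
- **[P1]** B. Poonen, *Bertini theorems over finite fields*, Ann. of Math. 160 (2004), 1099–1127; arXiv:math/0204002.
- **[P2]** B. Poonen, *Smooth hypersurface sections containing a given subscheme over a finite field*, Math. Res. Lett. 15 (2008), 265–271.
- **[RBG]** L. Rónyai, L. Babai and M. K. Ganapathy, *On the number of zero-patterns of a sequence of polynomials*, J. Amer. Math. Soc. 14 (2001), 717–735.
- **[VW]** R. Vakil and M. M. Wood, *Discriminants in the Grothendieck ring*, Duke Math. J. 164 (2015), 1139–1185.
- **[Wu]** F. Wutz, *Bertini theorems for smooth hypersurface sections containing a subscheme over finite fields*, arXiv:1611.09092. The theorem first appeared in her 2014 thesis.
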